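# A short proof that non-binary universal partial words are cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goeckner, Groothuis, Hettle, Kell, Kirkpatrick, Kirsch and Solava proved that every nontrivial universal partial word over an alphabet of size $a\ge3$ is cyclic and has periodically placed wildcards. We give a short proof based on one observation: two numbers in $\{1,a\}$ that differ by at most one are equal. The same count answers a question of theirs about binary words, and extends their theorem on consecutive wildcards to its sharp range. We also give a short verification of their construction for even alphabets.

## 1. The theorem and its known proofs

Let $A$ be an alphabet of $a\ge2$ letters, and let $n\ge1$. A *partial word* is a finite string over $A\cup\{\diamond\}$, where the *diamond* $\diamond$ is not a letter. A *word* is a string of letters. A partial word *matches* a word of the same length if the two agree wherever the partial word has a letter. Since $a\ge2$, a partial word is determined by the set of words it matches.

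An *occurrence* of a word $x$ in a partial word $w$ is an interval of positions on which $w$ matches $x$. (The empty word occurs in each of the $|w|+1$ gaps.) We call $w$ a *universal partial word*, or *upword*, for $A^n$ if every word in $A^n$ has exactly one occurrence in $w$. This notion is due to Chen, Kitaev, Mütze and Sun [2]. The *trivial* upwords are $\diamond^n$ and those without diamonds.

A *window* of $w$ consists of $n$ consecutive symbols. Throughout, $P$ and $S$ denote the prefix and the suffix of $w$ of length $n-1$. We call $w$ *pseudocyclic* if $P=S$, and *cyclic* if in addition $P$ and $S$ do not overlap.

The main structure theorem of Goeckner et al. is that every nontrivial upword over a non-binary alphabet is cyclic [4, Theorem 4.8]. We prove it together with their periodicity theorem [4, Theorem 4.1].

**Theorem 1.** *Let $a\ge3$, and let $w\ne\diamond^n$ be an upword for $A^n$. Then:*

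1. *$P=S$ and $|w|\ge2n$, so $w$ is cyclic;*
2. *for $1\le i\le|w|-n$, we have $w_i=\diamond$ if and only if $w_{i+n}=\diamond$.*

### Previous proofs

The proof of cyclicity in [4] has three stages.

- **Periodicity.** The diamonds are shown to be $n$-periodic, by contradiction (Theorem 4.1).
- **Equal ends.** Using periodicity, a case analysis on $w_n$ shows that $S$ matches every word that $P$ matches. Reversal then gives $P=S$ (Lemma 4.4).
- **No overlap.** This uses a length formula, a divisibility theorem, a square-root bound on the number of letters in a window, and a separate treatment of $n\le3$ (results 4.3, 4.6, 4.7, 4.10, 4.11 and 5.1).

Fillmore, Goeckner, Kirsch, Martin and McGinnis [3, Proposition 2.1 and the discussion after it] observed that a short argument about constant words replaces the third stage. The simplest proof I know of consists of the first two stages followed by their argument.

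### What is new

We replace the first two stages by a single count, Steps 1 and 2 below. It gives $P=S$ with no case analysis and no information about where the diamonds are. Periodicity is no longer needed as a lemma, and follows afterwards in one line. The argument even works in a more general setting where periodicity is false (Section 3).

Several ingredients are old. Extensions of words of length $n-1$ are already used in [2, Lemma 4] and [4]. Step 2 adapts the classical proof that an Euler trail in a balanced digraph is closed. Step 3 is the argument of [3]. The new point is to count a diamond neighbour *once*, although it supplies $a$ extensions, and to compare the resulting counts on the two sides.

Section 4 answers Question 6.4 of [4]. Sections 5 and 6 treat the other two theorems announced in the introduction of [4]. No proof below relies on a cited result.

## 2. Proof of Theorem 1

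For $x\in A^{n-1}$, let $L(x)$ be the number of occurrences of $x$ that have a left neighbour in $w$. Let $R(x)$ be the number that have a right neighbour.

**Step 1: each count is $1$ or $a$.** For every letter $c$, the word $cx$ occurs exactly once, so exactly one occurrence of $x$ has left neighbour $c$ or $\diamond$. The list of left neighbours of $x$ is therefore either a single diamond, or the $a$ letters once each. The same holds on the right. Hence
$$L(x),\,R(x)\in\{1,a\}.\tag{1}$$

**Step 2: the counts differ by at most one.** Only an occurrence at the start of $w$ lacks a left neighbour, and only an occurrence at the end lacks a right neighbour. With brackets denoting indicators,
$$R(x)-L(x)=[P\text{ matches }x]-[S\text{ matches }x].\tag{2}$$
Since $a\ge3$, (1) and (2) force $L(x)=R(x)$. By (2), $P$ and $S$ match the same words, so $P=S$.

**Step 3: no overlap.** The equality $P=S$ says that $w$ has period $N=|w|-n+1$. As $w\ne\diamond^n$, it contains a letter $c$. If $N\le n$, every window contains a full period and hence contains $c$. Then $d^n$ does not occur for any letter $d\ne c$, which is impossible. So $N>n$, that is, $|w|\ge2n$. This proves part 1.

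For part 2, take any word $x$ matched by $w_{i+1}\cdots w_{i+n-1}$. By Step 1 and the equality $L=R$,
$$w_i=\diamond\iff L(x)=1\iff R(x)=1\iff w_{i+n}=\diamond.\tag{3}$$
This completes the proof. ∎

## 3. Cyclicity without periodicity

**Proposition 2.** *Let $a\ge3$ and $\lambda\ge1$. Suppose that a partial word $w$ contains a letter, and that every word in $A^n$ occurs exactly $\lambda$ times in $w$. Then $P=S$ and $|w|\ge2n$.*

*Proof.* Suppose $D$ of the $L(x)$ left neighbours of $x$ are diamonds. Counting the occurrences of all the words $cx$ gives $\lambda a=L(x)+(a-1)D$. The same count on the right shows that $L(x)\equiv R(x)\pmod{a-1}$. Now apply Steps 2 and 3, with this congruence in place of (1). ∎

Periodicity fails in this setting. Take a linear de Bruijn word of order $n$ over the $a+1$ symbols $A\cup\{\diamond\}$. Every word in $A^n$ occurs in it exactly $2^n$ times. But one window has no diamonds and another has $n$, so the diamonds are not $n$-periodic. Thus the earlier route through periodicity cannot prove Proposition 2.

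## 4. The binary alphabet

An upword has *well-defined diamondicity* if all its windows contain the same number of diamonds. Comparing consecutive windows shows that this is equivalent to the condition in part 2 of Theorem 1.

Binary upwords need not be cyclic: $\diamond\diamond0111$ is an upword for $\{0,1\}^3$. It is known that pseudocyclicity implies well-defined diamondicity [4, Proposition 4.5], extending [2, Lemma 14]. Question 6.4 of [4] asks whether these two properties and cyclicity are all equivalent when $a=2$. I know of no earlier answer. They are equivalent, with the obvious exception of $\diamond^n$.

**Theorem 3.** *Let $a\ge2$, and let $w\ne\diamond^n$ be an upword for $A^n$. The following are equivalent, and each implies $|w|\ge2n$:*

- *(i) $w$ is cyclic;*
- *(ii) $w$ is pseudocyclic;*
- *(iii) $w$ has well-defined diamondicity.*

*Proof.* Section 2 used $a\ge3$ only to obtain $L=R$. By (2), the identity $L=R$ is equivalent to (ii). So (ii) implies (i), (iii) and $|w|\ge2n$. Also, (i) implies (ii) by definition.

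Suppose that (ii) fails, so $L(x)\ne R(x)$ for some $x$. Reversing $w$ if necessary, we may assume by (1) that $L(x)=1$ and $R(x)=a$. Then $a\ge2$ occurrences of $x$ are followed by a letter, and at least one of them is not at the start of $w$. Its left neighbour is a diamond, because $L(x)=1$. This gives a diamond and a letter at distance $n$, so (iii) fails. ∎

## 5. A single block of diamonds

Theorem 3.4 of [4] excludes upwords $u\diamond^kv$, where $u$ and $v$ are words, for $2\le k\le n/2$. Its proof uses several auxiliary results and separate checks for $n=4,5,6$. The case $k=2$ is also treated in [2]. The count above handles a larger range, for all alphabets at once.

**Theorem 4.** *For $a\ge2$ and $2\le k\le n-2$, no upword for $A^n$ has the form $w=u\diamond^kv$, where $u$ and $v$ are possibly empty words.*

Both bounds on $k$ are sharp for $a=2$. For every $n\ge2$ there is a binary upword with a single diamond, and $\diamond^{n-1}01^n$ is an upword [2].

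*Proof.* Suppose $w$ is such an upword, and put $m=n-k\ge2$. If $|u|,|v|\le m$, every window contains all $k$ diamonds. Theorem 3 then gives $|w|\ge2n$, whereas $|w|\le2n-k$. So, reversing $w$ if necessary, we may assume $|v|>m$.

If an occurrence of $x\in A^{n-1}$ is preceded by a diamond and followed by a letter, then $L(x)=1<R(x)$, so $P$ matches $x$ by (2). We apply this observation to the first two diamonds.

The first diamond shows that $P$ matches every word matched by $\diamond^{k-1}v_1\cdots v_m$. Since $k\ge2$, the prefix $P$ must begin with a diamond. So $u$ is empty and $P=\diamond^kv_1\cdots v_{m-1}$. Comparing the two strings gives $v_1=\dots=v_m$. Call this letter $c$.

The first two windows are now $\diamond^kc^m$ and $\diamond^{k-1}c^mv_{m+1}$. Neither matches $d^n$ for a letter $d\ne c$, so there is a third window, and $v_{m+2}$ exists.

The second diamond therefore shows that $P$ matches every word matched by $\diamond^{k-2}c^mv_{m+1}$. Since $m\ge2$, the prefix $P$ ends in $c$, so $v_{m+1}=c$. The first two windows then both match $c^n$, a contradiction. ∎

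## 6. Existence over even alphabets

**Theorem 5** ([4, Theorem 5.2]). *If $a$ is even, there is a nontrivial upword for $A^4$.*

We use the word constructed in [4]. The idea of separating it into a binary pattern and a counter comes from the alphabet multiplier of [3, Section 5]. The property of the counter is the one behind the lexicographic perfect necklaces of [1]. This section only condenses these ideas into a direct verification.

*Proof.* Let $a=2m$. Take as letters the digits $0,\dots,m-1$ and a barred copy of each. For $t\in\mathbb Z/m^3\mathbb Z$ with base-$m$ digits $xyz$, put
$$B_t=x\,y\,\bar z\,\diamond\,\bar x\,\bar y\,z\,\diamond .$$
Read $B_0B_1\cdots B_{m^3-1}$ cyclically, and let $XYZ$ be the digits of $t+1$. The table lists the eight windows that start in $B_t$. Beside each are the bar patterns of the words it matches, with $1$ for a barred letter.

| Window | Bar patterns | Window | Bar patterns |
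|---|---|---|---|
| $x\,y\,\bar z\,\diamond$ | 0010, 0011 | $\bar x\,\bar y\,z\,\diamond$ | 1100, 1101 |
| $y\,\bar z\,\diamond\,\bar x$ | 0101, 0111 | $\bar y\,z\,\diamond\,X$ | 1000, 1010 |
| $\bar z\,\diamond\,\bar x\,\bar y$ | 1011, 1111 | $z\,\diamond\,X\,Y$ | 0000, 0100 |
| $\diamond\,\bar x\,\bar y\,z$ | 0110, 1110 | $\diamond\,X\,Y\,\bar Z$ | 0001, 1001 |

Each of the sixteen patterns appears once. So a word in $A^4$ selects exactly one of the eight window types, and prescribes its three digits.

These digits are the last $j$ digits of $t$ and the first $3-j$ digits of $t+1$, where $j\in\{0,1,2,3\}$ depends only on the type. Prescribing $t$ modulo $m^j$ is the same as prescribing $t+1$ modulo $m^j$. Hence exactly one $t$ fits.

Every word in $A^4$ thus occurs exactly once cyclically. Repeating the first three symbols at the end gives a nontrivial upword. ∎

## References

[1] N. Álvarez, V. Becher, P. A. Ferrari and S. A. Yuhjtman, *Perfect necklaces*, Adv. in Appl. Math. 80 (2016), 48–61.

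[2] H. Z. Q. Chen, S. Kitaev, T. Mütze and B. Y. Sun, *On universal partial words*, Discrete Math. Theor. Comput. Sci. 19(1) (2017), #16. arXiv:1601.06456.

[3] D. Fillmore, B. Goeckner, R. Kirsch, K. Martin and D. McGinnis, *The existence and structure of universal partial cycles*, arXiv:2310.13067.

[4] B. Goeckner, C. Groothuis, C. Hettle, B. Kell, P. Kirkpatrick, R. Kirsch and R. Solava, *Universal partial words over non-binary alphabets*, Theoret. Comput. Sci. 713 (2018), 56–65. arXiv:1611.03928.
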